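\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\fk}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
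\newcommand{\tow}{\rightharpoonup}
\newcommand{\dert}{\frac{d}{dt}}
\newcommand{\fin}{\hfill$\Box$}
\DeclareMathOperator{\curl}{curl}

\title{On the Hele-Shaw limit of the nonlocal\\ Cahn-Hilliard-Brinkman system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Della Porta and Grasselli proved that the nonlocal Cahn-Hilliard-Brinkman (CHB) system has global weak solutions, and that these converge to a bounded weak solution of the nonlocal Cahn-Hilliard-Hele-Shaw (CHHS) system as the viscosity $\nu$ vanishes. We give a short, self-contained proof of both facts. It needs no Galerkin scheme: Schauder's theorem is applied to two linear problems with truncated coefficients, and a level-set estimate shows that the truncation is inactive. The same authors bounded the squared distance between the two solutions by $C\nu$, and weakened this to $C\nu^{1/4-}$ in an erratum. We recover the bound $C\nu$ for the phase variable and obtain $C\nu^{1/2}$ for the velocity, with no extra assumption on the interaction kernel. An example shows that the latter exponent is optimal, so that the bound originally stated for the velocity is false.
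\end{abstract}

\section{Introduction}

Let two incompressible fluids fill a porous medium $\Omega\subset\R^d$, $d=2,3$. Denote by $\ff$ the difference of their concentrations and by $\uu$ their mean velocity. If the particles interact through a kernel $J$, phase separation is modeled by the nonlocal Cahn-Hilliard-Brinkman (CHB) system
\begin{equation}\label{CHB}
\begin{cases}
\ff_t+\nabla\cdot(\uu\ff)=\Delta\mu\\
\mu=a\ff-J*\ff+F'(\ff)\\
-\nabla\cdot(\nu(\ff)\nabla\uu)+\eta\uu+\nabla p=\mu\nabla\ff+\hh\\
\nabla\cdot\uu=0
\end{cases}
\end{equation}
in $Q=\Omega\times(0,T)$. Here $(J*\ff)(x)=\int_\Omega J(x-y)\ff(y)\,dy$, $a=J*1$, and $F$ is a double well potential. On $\Gamma=\partial\Omega$ and at $t=0$ one prescribes
\begin{equation}\label{BC}
\partial_{\nn}\mu=0,\qquad \uu=\mathbf 0,\qquad \ff(0)=\ff_0 .
\end{equation}
The nonlocal Cahn-Hilliard-Hele-Shaw (CHHS) problem is the case $\nu=0$, $\hh=\mathbf 0$, with $\uu=\mathbf 0$ relaxed to $\uu\cdot\nn=0$ on $\Gamma$.

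The limit $\nu\to0$ was studied in \cite{BCG} for the local model and by Della Porta and Grasselli \cite{DG} for \eqref{CHB}. The main result of \cite{DG} is that CHB solutions converge to a bounded CHHS solution (Theorem~2.4 there; we use the numbering of the arXiv version). It rests on an existence theorem for CHB (Theorem~2.2) and is complemented by an error estimate (Theorem~2.6). Existence is obtained by a Galerkin scheme in two eigenbases, followed by an approximation of the data, with the limit passages taken from \cite{CFG}. Boundedness comes from the Moser-Alikakos argument of \cite{FGR}. Later work on singular potentials \cite{DGG,CaFG}, which we do not treat, also passes through the Brinkman approximation; in \cite{CaFG} it is again solved by a Galerkin scheme. The proof of the error estimate in \cite{DG} overlooks the boundary layer. The erratum \cite{Err} repairs it, at the price of replacing $\nu$ by $\nu^{1/4-\delta/2}$, $0<\delta<1/2$.

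Here we prove all three theorems, the third in a corrected form stronger than that of \cite{Err}. Our starting point is that $\ff$ solves a second-order equation whose diffusion coefficient $a+F''(\ff)$ is large where $|\ff|$ is large. This gives an $L^\infty$ bound \emph{before} any energy estimate, and for every solenoidal velocity. One may therefore truncate all the coefficients and solve only linear problems. No discrete chemical potential has to be estimated or identified, and $\hh$ need not be regularized. One compactness lemma then deals both with unbounded data and with $\nu\to0$. For the error estimate we use that the difference between the Darcy and Brinkman solution operators is symmetric and nonnegative. By the Cauchy-Schwarz inequality, the small factor $\nu^{1/4}$ is then gained twice in the equation for $\ff$. Admissible kernels, correctors and fractional Sobolev spaces are not needed.

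Several ingredients are borrowed. The level-set method is due to De Giorgi and Stampacchia \cite{St}. Truncation combined with Schauder's theorem is a standard technique; see \cite{ES} for a nonlocal Cahn-Hilliard equation. The rewriting of the Korteweg force comes from \cite{FGG}, and the comparison of solutions in $H^1(\Omega)'$ is that of \cite{DG}. Integrating by parts instead of building a corrector is the idea of \cite{Err}. Estimating a Darcy velocity through its curl is a familiar device, and the size $\nu^{1/4}$ of the Brinkman layer in $L^2$ is known in other settings (cf.\ \cite{MTW,KTW}).

The paper is arranged as follows. Section~\ref{s:setup} fixes the framework and states the results. Sections~\ref{s:CHB} and~\ref{s:CHHS} contain the existence proofs for CHB and CHHS. Uniqueness is the subject of Section~\ref{s:uniq}, and the error estimate and its optimality are proved in Section~\ref{s:rate}.

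\section{Functional setup and main results}\label{s:setup}

\subsection{Notation}
Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and product $(\cdot,\cdot)$, let $V=H^1(\Omega)$, and let $\|\cdot\|_\Gamma$ be the norm of $L^2(\Gamma)$. The same symbols serve for vector fields. The closures of $\mathcal V=\{\vv\in C_c^\infty(\Omega)^d:\nabla\cdot\vv=0\}$ in $H^d$ and $V^d$ are $\HH$ and $\VV$. We write $P:H^d\to\HH$ for the orthogonal projector and $A=-P\Delta$ for the Stokes operator with no-slip condition. We put
\[
W=L^2(0,T;V)\cap H^1(0,T;V'),\qquad \tau_k s=\max\{-k,\min\{s,k\}\},\qquad \tau_\infty s=s.
\]
If $\psi\in H$ has mean value $\bar\psi$, and $\xi$ is the zero-mean solution of $-\Delta\xi=\psi-\bar\psi$, $\partial_{\nn}\xi=0$, then $\|\psi\|_\#^2=\|\nabla\xi\|^2+\bar\psi^2$. This norm is equivalent to that of $V'$. The constants $c,C>0$ may depend on $\Omega,J,F,\eta,T$ and on the stated bounds for the data.

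We use the textbook theory of linear elliptic and parabolic problems, the embeddings $W\subset C([0,T];H)$ and $W\Subset L^2(Q)$, the trace inequality $\|g\|_\Gamma^2\le C\|g\|\|g\|_V$, and two further classical facts. The second one is needed only in Sections~\ref{s:uniq} and~\ref{s:rate}.
\begin{enumerate}
\item[(F1)] \emph{Chain rule} \cite[Prop.~4.2]{CKRS}. Let $\Phi:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. If $\ff\in W$, $\rho\in L^2(0,T;V)$ and $\rho(t)\in\partial\Phi(\ff(t))$ a.e., then $\Phi(\ff)$ is absolutely continuous on $[0,T]$, with derivative $\la\ff_t,\rho\ra$.
\item[(F2)] $P$ is bounded on $L^6(\Omega)^d$ \cite{FM}; $\|\vv\|_{H^2}\le C\|A\vv\|$ on the domain of $A$ \cite[Ch.~IV]{BF}; and $\|P\ww\|_V\le C(\|\ww\|+\|\curl\ww\|)$ whenever the right-hand side is finite \cite[Ch.~I, \S3]{GR}. In particular, $P$ is bounded on $V^d$.
\end{enumerate}

\subsection{Assumptions}
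We keep the labels of \cite{DG}. Conditions (H0)--(H3) are in force throughout.
\begin{enumerate}
\item[(H0)] $\Omega$ is a smooth bounded domain of $\R^d$, $d=2,3$.
\item[(H1)] $J\in W^{1,1}(\R^d)$ is even. We set $K=\|\nabla J\|_{L^1}$.
\item[(H2)] $F\in C^2(\R)$, and $D(s):=a(x)+F''(s)\ge c_0>0$ on $\Omega\times\R$.
\item[(H3)] $D(s)\ge c|s|^{2q}-C$, where $q>0$ if $d=2$ and $q\ge1/2$ if $d=3$.
\item[(H5)] $0\le\eta\in L^\infty(\Omega)$.
\item[(H6)] $\nu\in C(\R)$ and $0<\nu_0\le\nu(\cdot)\le\nu_1$.
\item[(H7)] $\hh\in L^2(0,T;\VV')$.
\item[(H8)] $\eta\in L^\infty(\Omega)$ and $\eta\ge\eta_0>0$.
\end{enumerate}

\begin{remark}\rm
These conditions follow from those of \cite{DG}. The growth condition (H4) of that paper, the sign of $a$, and the local Lipschitz continuity of $F''$ and $\nu$ will not be used. A kernel in $W^{1,1}_{loc}$ is also allowed, since it can be cut off away from $\Omega-\Omega$.
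\end{remark}

\subsection{Statement of the main results}
\begin{definition}\rm
Let $\ff_0\in H$ with $F(\ff_0)\in L^1(\Omega)$. A \emph{weak solution to CHB} is a pair $(\ff,\uu)\in W\times L^2(0,T;\VV)$ such that $\mu=a\ff-J*\ff+F'(\ff)\in L^2(0,T;V)$, $\ff(0)=\ff_0$ and, a.e.\ in $(0,T)$,
\begin{align}
\la\ff_t,\chi\ra+(\nabla\mu,\nabla\chi)&=(\ff\uu,\nabla\chi)&&\forall\chi\in V,\label{wCH}\\
(\nu(\ff)\nabla\uu,\nabla\vv)+(\eta\uu,\vv)&=(\mu\nabla\ff,\vv)+\la\hh,\vv\ra&&\forall\vv\in\VV.\label{wB}
\end{align}
A \emph{weak solution to CHHS} is defined in the same way, with $\nu=0$, $\hh=\mathbf 0$, $\HH$ in place of $\VV$, and the further requirement $\ff\in L^\infty(Q)$.
\end{definition}

The free energy is
\[
\EE(\ff)=\frac14\int_\Omega\int_\Omega J(x-y)(\ff(x)-\ff(y))^2\,dx\,dy+\int_\Omega F(\ff)\,dx .
\]

\begin{theorem}\label{t:CHB}
Assume (H5)--(H7), $\ff_0\in H$ and $F(\ff_0)\in L^1(\Omega)$. Then CHB has a weak solution. Every weak solution satisfies $F(\ff)\in L^\infty(0,T;L^1(\Omega))$ and, a.e.\ in $(0,T)$,
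\begin{equation}\label{energy}
\dert\EE(\ff)+\|\nabla\mu\|^2+\|\sqrt{\nu(\ff)}\nabla\uu\|^2+\|\sqrt\eta\,\uu\|^2=\la\hh,\uu\ra .
\end{equation}
\end{theorem}

The next statement is the main one.

\begin{theorem}\label{t:CHHS}
Assume (H8), $\hh=\mathbf 0$ and $\ff_0\in L^\infty(\Omega)$. Let $(\ff_k,\uu_k)$ be any weak solutions to CHB with datum $\ff_0$ and constant viscosities $\nu_k\to0$. Then, along a subsequence,
\[
\ff_k\to\ff\ \text{ in }L^2(0,T;H),\qquad \uu_k\tow\uu\ \text{ in }L^2(0,T;\HH),
\]
where $(\ff,\uu)$ is a weak solution to CHHS. It satisfies \eqref{energy} with $\nu=0$, $\hh=\mathbf 0$.
\end{theorem}

For constant $\eta$ the convergence can be quantified.

\begin{theorem}\label{t:rate}
Let $\nu,\eta$ be positive constants, $\hh=\mathbf 0$, and $\|\ff_0^\nu\|_{L^\infty},\|\ff_0\|_{L^\infty}\le R$. Then CHB with datum $\ff_0^\nu$ and CHHS with datum $\ff_0$ have unique weak solutions $(\ff_\nu,\uu_\nu)$ and $(\ff,\uu)$. Moreover $\|\uu\|_{L^2(0,T;V^d)}\le C$ and
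\begin{align}
\sup_{[0,T]}\|\ff_\nu-\ff\|_\#^2+\int_0^T\|\ff_\nu-\ff\|^2&\le C\bigl(\|\ff_0^\nu-\ff_0\|_\#^2+\nu\bigr),\label{ratephi}\\
\int_0^T\|\uu_\nu-\uu\|^2&\le C\Bigl(\|\ff_0^\nu-\ff_0\|_\#^2+\nu+\sqrt\nu\int_0^T\|\uu\|_\Gamma^2\Bigr),\label{rateu}
\end{align}
where $C$ depends on $R$ but not on $\nu$.
\end{theorem}

For $\nu\le1$ the right-hand sides are at most $C(\|\ff_0^\nu-\ff_0\|_\#^2+\sqrt\nu)$, which implies the theorem of \cite{Err}. Compared with the original \cite[Thm.~2.6]{DG}, there is one extra term, the last in \eqref{rateu}. It cannot be removed.

\begin{proposition}\label{p:sharp}
In Theorem~\ref{t:rate}, let $\ff_0^\nu=\ff_0$. If $\int_0^T\|\uu\|_\Gamma^2>0$, then $\int_0^T\|\uu_\nu-\uu\|^2\ge c\sqrt\nu$ for all small $\nu$, with $c>0$ depending on $\uu$. This happens for some smooth $J,F,\ff_0$ satisfying all the hypotheses of \cite[Thm.~2.6]{DG}.
\end{proposition}

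\section{Existence and boundedness for the CHB system}\label{s:CHB}

We begin with two identities. Set
\[
\bb(z)=z\nabla a-\nabla J*z,\qquad \fk(z)=z\,\nabla J*z-\tfrac12z^2\nabla a .
\]
Young's inequality gives $\|\bb(z)\|_{L^r}\le2K\|z\|_{L^r}$ for $1\le r\le\infty$, and
\begin{equation}\label{lip}
|\fk(z)|\le2KM^2,\qquad\|\fk(z)-\fk(z')\|\le3KM\|z-z'\|\qquad\text{if }|z|,|z'|\le M.
\end{equation}
Suppose that $\ff$ and $\mu=a\ff-J*\ff+F'(\ff)$ belong to $V$. Then $F'(\ff)\in V$, and its gradient agrees with that of $F'(\tau_n\ff)$ a.e.\ on $\{|\ff|\le n\}$. Hence
\begin{equation}\label{flux}
\nabla\mu=D(\ff)\nabla\ff+\bb(\ff).
\end{equation}
Also, $(\mu\nabla\ff,\vv)=-(\ff\nabla\mu,\vv)$ for $\vv\in\VV$. If $\ff\in V$ is bounded, then $\mu\in V\cap L^\infty(\Omega)$ and $\mu\nabla\ff-\fk(\ff)=\nabla\bigl(F(\ff)+\frac12a\ff^2-\ff\,J*\ff\bigr)$. In this case
\begin{equation}\label{force}
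(\mu\nabla\ff,\vv)=-(\ff\nabla\mu,\vv)=(\fk(\ff),\vv)\qquad\forall\vv\in\HH.
\end{equation}

The first lemma covers both the true and the truncated equation.

\begin{lemma}\label{l:bound}
For each $R>0$ there is $M=M(R,T,\Omega,J,F)$ with the following property. Let $N\in[M,\infty]$, $\ff\in W$, $|\ff(0)|\le R$ and $z=\tau_N\ff$. Suppose that, for a.e.\ $t$, we have $\uu\in\HH$, $z\uu\in H^d$, $D(z)\nabla\ff\in H^d$ and
\begin{equation}\label{trunc}
\la\ff_t,\chi\ra+(D(z)\nabla\ff,\nabla\chi)=(z\uu-\bb(z),\nabla\chi)\qquad\forall\chi\in V.
\end{equation}
Then $|\ff|\le M$ a.e.\ in $Q$.
\end{lemma}

\noindent\emph{Proof.} By (H3), $\Lambda=\inf\{D(s):x\in\Omega,\ |s|\ge M/2\}$ tends to infinity with $M$. Take $M\ge2R$ so large that $\Lambda\ge1$. For $k\in[M/2,M]$ set
\[
w=\ff-\tau_k\ff,\qquad E(t)=\{x:|\ff(x,t)|>k\},\qquad m(k)=\int_0^T|E(t)|\,dt,
\]
and choose $\chi=w$ in \eqref{trunc}. The convective term vanishes: $z\nabla\tau_nw$ is the gradient of a Lipschitz function of $\ff$, hence orthogonal to $\uu$, and we let $n\to\infty$. On $E(t)$ we have $D(z)\ge\Lambda$. Since $|z-\tau_k\ff|\le|w|$, splitting $\bb(z)=\bb(\tau_k\ff)+\bb(z-\tau_k\ff)$ and using (F1) we get
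\[
\frac12\dert\|w\|^2+\Lambda\|\nabla w\|^2\le2K\bigl(M|E(t)|^{1/2}+\|w\|\bigr)\|\nabla w\|
\le\frac\Lambda2\|\nabla w\|^2+\frac{4K^2}\Lambda\bigl(M^2|E(t)|+\|w\|^2\bigr).
\]
As $w(0)=0$, Gronwall's lemma and the embedding $L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^3(Q)$ give $\|w\|_{L^3(Q)}^2\le CM^2\Lambda^{-1}m(k)$. Therefore
\[
(l-k)^3m(l)\le CM^3\Lambda^{-3/2}m(k)^{3/2},\qquad l>k,
\]
with $C$ independent of $M$. For $k_n=M(1-2^{-n-1})$, $n\ge0$, this reads $m(k_{n+1})\le C_*8^n\Lambda^{-3/2}m(k_n)^{3/2}$. Fix $M$ so that $\Lambda^{3/2}\ge64C_*|Q|^{1/2}$. By induction $m(k_n)\le64^{-n}|Q|$, whence $m(M)=0$. \fin

\medskip
By \eqref{flux}, the case $N=\infty$ applies to every weak solution of CHB or CHHS. Thus
\begin{equation}\label{sup}
|\ff_0|\le R\quad\Longrightarrow\quad|\ff|\le M,\qquad\text{with $M$ independent of the viscosity.}
\end{equation}

\begin{lemma}\label{l:energy}
Every weak solution to CHB or CHHS satisfies \eqref{energy} and
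\begin{equation}\label{apriori}
\operatorname*{ess\,sup}_{(0,T)}\int_\Omega\bigl(|F(\ff)|+|\ff|^{2+2q}\bigr)
+\int_0^T\bigl(\|\ff\|_V^2+\|\mu\|_V^2+\|\sqrt\nu\,\nabla\uu\|^2+\|\sqrt\eta\,\uu\|^2\bigr)\le C.
\end{equation}
Here $C$ depends on a bound for $\|F(\ff_0)\|_{L^1}$ and, only if $\hh\ne\mathbf 0$, on $\hh$ and $\nu_0$.
\end{lemma}

\noindent\emph{Proof.} By (H3), $F(s)\ge c|s|^{2+2q}-C$. Write $\EE(\ff)=\Phi(\ff)-\frac12(J*\ff,\ff)$, where $\Phi(\ff)=\int_\Omega(F(\ff)+\frac12a\ff^2)$. The functional $\Phi$ is convex by (H2) and lower semicontinuous by Fatou's lemma, and $\mu+J*\ff\in\partial\Phi(\ff)$. Since $J*$ is symmetric and bounded from $H$ to $V$, (F1) gives $\dert\EE(\ff)=\la\ff_t,\mu\ra$. Adding \eqref{wCH} with $\chi=\mu$ to \eqref{wB} with $\vv=\uu$, we obtain \eqref{energy}.

We have $|\EE(\ff)-\int_\Omega F(\ff)|\le\|J\|_{L^1}\|\ff\|^2$, so $\EE(\ff)\ge\frac12\int_\Omega|F(\ff)|-C$. Integrating \eqref{energy} thus bounds $\int_0^T\|\nabla\mu\|^2$ and all the terms of \eqref{apriori} except those with $V$-norms. By \eqref{flux}, $c_0\|\nabla\ff\|\le\|\nabla\mu\|+2K\|\ff\|$. Finally, by Chebyshev's inequality, $|\ff(t)|\le C$ on a set $G$ with $|G|\ge|\Omega|/2$. Then $\|\mu\|_{L^2(G)}\le C$, so that $|G|^{1/2}|\bar\mu|\le C+\|\mu-\bar\mu\|$, and Poincar\'e's inequality gives $\|\mu\|_V\le C(1+\|\nabla\mu\|)$. \fin

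\begin{lemma}\label{l:compact}
Let $(\ff_k,\uu_k)$ be weak solutions to CHB, possibly with different viscosities, for which \eqref{apriori} is uniform. Suppose that $\ff_k(0)\to\ff_0$ in $H$ and that $\uu_k$ and $\ff_k\uu_k$ are bounded in $L^2(Q)^d$. Then, along a subsequence, $\ff_k\to\ff$ in $L^2(Q)$ and a.e., and $\uu_k\tow\uu$ in $L^2(0,T;\HH)$. The limit satisfies $\ff\in W$, $\ff(0)=\ff_0$, $\mu\in L^2(0,T;V)$ and \eqref{wCH}, and $\ff_k\nabla\mu_k\tow\ff\nabla\mu$ in $L^1(Q)^d$.
\end{lemma}

\noindent\emph{Proof.} By \eqref{wCH}, $\ff_k$ is bounded in $W$. Extract a subsequence converging weakly in $W$, in $L^2(Q)$ and a.e., along which $\uu_k$ converges weakly in $L^2(0,T;\HH)$ and $\mu_k$ weakly in $L^2(0,T;V)$. Since $\mu_k\to a\ff-J*\ff+F'(\ff)$ in measure, this function is the weak limit of $\mu_k$. Each of $\ff_k\uu_k$ and $\ff_k\nabla\mu_k$ is the product of a strongly and a weakly convergent sequence in $L^2(Q)$, so it converges weakly in $L^1(Q)^d$ to the product of the limits. Being bounded in $L^2(Q)^d$, the first one converges weakly there too. Hence \eqref{wCH} passes to the limit, and so does the initial condition, because $W\subset C([0,T];H)$. \fin

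\subsection*{Proof of Theorem \ref{t:CHB}}
In view of Lemma~\ref{l:energy}, only existence is left.

\smallskip\noindent\emph{Bounded data.} Let $|\ff_0|\le R$ and take $M$ from Lemma~\ref{l:bound}. Given $\zeta\in L^2(Q)$, put $z=\tau_M\zeta$. The Lax-Milgram lemma in $L^2(0,T;\VV)$ provides a unique $\uu$ such that
\begin{equation}\label{linB}
(\nu(z)\nabla\uu,\nabla\vv)+(\eta\uu,\vv)=(\fk(z),\vv)+\la\hh,\vv\ra\qquad\forall\vv\in\VV,\ \text{a.e. in }(0,T).
\end{equation}
With $z$ and $\uu$ given, \eqref{trunc} is a linear parabolic equation with $c_0\le D(z)\le C$ and $z\uu-\bb(z)\in L^2(Q)^d$. It has a unique solution $\ff=:\mathcal S\zeta\in W$ with $\ff(0)=\ff_0$. The norms of $\uu$ in $L^2(0,T;\VV)$ and of $\ff$ in $W$ are bounded independently of $\zeta$. In particular, $\mathcal S$ has relatively compact range in $L^2(Q)$.

The map $\mathcal S$ is continuous. Indeed, let $\zeta_n\to\zeta$ in $L^2(Q)$. Any subsequence has a further one along which $z_n\to z$ a.e.\ and $(\ff_n,\uu_n)$ converges weakly in $W\times L^2(0,T;\VV)$. Then $z_n$, $\nu(z_n)$, $D(z_n)$ converge boundedly a.e., while $\bb(z_n)$, $\fk(z_n)$ converge in $L^2(Q)^d$. So the weak limit solves the two linear problems for $z$, and $\ff_n\to\mathcal S\zeta$ in $L^2(Q)$ by uniqueness.

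Schauder's theorem now gives $\ff=\mathcal S\ff$. By Lemma~\ref{l:bound} with $N=M$ we have $|\ff|\le M$, that is, $z=\ff$. Hence $\mu\in L^2(0,T;V)$, and \eqref{flux}, \eqref{force} turn \eqref{trunc}, \eqref{linB} into \eqref{wCH}, \eqref{wB}.

\smallskip\noindent\emph{General data.} Let $(\ff_k,\uu_k)$ be a solution with datum $\tau_k\ff_0$. Since $F'(s)\to\pm\infty$ as $s\to\pm\infty$, we have $|F(\tau_k\ff_0)|\le|F(\ff_0)|+C$, so \eqref{apriori} is uniform. Thus $\uu_k$ is bounded in $L^2(0,T;\VV)$, and the restriction on $q$ in (H3) gives
\[
\|\ff_k\uu_k\|\le\|\ff_k\|_{L^{2+2q}}\|\uu_k\|_{L^{2+2/q}}\le C\|\uu_k\|_V .
\]
Lemma~\ref{l:compact} applies, and $\uu_k\tow\uu$ also in $L^2(0,T;\VV)$. In \eqref{wB} take $\vv\in\mathcal V$ and write the force as $-(\ff_k\nabla\mu_k,\vv)$. Since $\nu(\ff_k)\nabla\vv\to\nu(\ff)\nabla\vv$ in $L^2(Q)$, every term converges in the sense of distributions on $(0,T)$. By density, \eqref{wB} holds for all $\vv\in\VV$. \fin

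\section{Existence for the CHHS system}\label{s:CHHS}

\subsection*{Proof of Theorem \ref{t:CHHS}}
The bounds \eqref{sup} and \eqref{apriori} do not depend on $\nu_k$. By (H8), $\uu_k$ is bounded in $L^2(Q)^d$, hence so is $\ff_k\uu_k$. Lemma~\ref{l:compact} yields the stated convergences, \eqref{wCH} and the initial condition, and $|\ff|\le M$. For $\vv\in\mathcal V$ we have
\[
-\nu_k(\uu_k,\Delta\vv)+(\eta\uu_k,\vv)=-(\ff_k\nabla\mu_k,\vv).
\]
Letting $k\to\infty$ and using \eqref{force}, we find $(\eta\uu,\vv)=(\mu\nabla\ff,\vv)$. This extends to $\vv\in\HH$, because $\mu\nabla\ff\in L^2(Q)^d$. The energy identity is contained in Lemma~\ref{l:energy}. \fin

\section{Comparison of solutions and uniqueness}\label{s:uniq}

From now on the hypotheses of Theorem~\ref{t:rate} hold, so that \eqref{sup} is available. Put $\eps=\nu/\eta$ and $S_\nu=(I+\eps A)^{-1}P$, $S_0=P$. These operators are contractions on $H^d$. By \eqref{force}, the Brinkman and Darcy laws read
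\begin{equation}\label{laws}
\eta\uu_\nu=S_\nu\fk(\ff_\nu),\qquad\eta\uu=P\fk(\ff).
\end{equation}
For $g\in V$ and $k\in W^{1,\infty}(\Omega)$ we have $\curl(g\nabla k)=\nabla g\times\nabla k$ in the sense of distributions. Therefore $\curl\fk(\ff)=-\nabla\ff\times\bb(\ff)$, and no second derivative of $J$ appears. From \eqref{lip} and (F2) we infer
\begin{equation}\label{ureg}
\|\uu\|_{L^6}\le C,\qquad\|\uu\|_V\le C(1+\|\ff\|_V)\qquad\text{a.e. in }(0,T).
\end{equation}
By \eqref{apriori}, this gives $\|\uu\|_{L^2(0,T;V^d)}\le C$.

\begin{lemma}\label{l:compare}
Let $(\ff_i,\uu_i)$, $i=1,2$, be weak solutions to CHB or CHHS with $|\ff_i|\le M$. Put $\psi=\ff_1-\ff_2$ and let $\xi$ be as in the definition of $\|\psi\|_\#$. Suppose that $\|\uu_2\|_{L^6}\le C$ and $\|\uu_1-\uu_2+\ee\|\le C\|\psi\|$ a.e.\ in $(0,T)$, for some field $\ee$. Then
\begin{equation}\label{compare}
\dert\|\psi\|_\#^2+c_0\|\psi\|^2\le C\|\psi\|_\#^2+2|(\ee,\ff_1\nabla\xi)|.
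\end{equation}
\end{lemma}

\noindent\emph{Proof.} Choosing $\chi=1$ in \eqref{wCH} shows that $\bar\psi$ is constant. With $\rho=a\psi+F'(\ff_1)-F'(\ff_2)$, the choice $\chi=\xi$ gives
\[
\frac12\dert\|\psi\|_\#^2+(\rho,\psi)=(\rho,\bar\psi)+\bigl(\nabla J*\psi+\ff_1(\uu_1-\uu_2+\ee),\nabla\xi\bigr)+(\psi\uu_2,\nabla\xi)-(\ee,\ff_1\nabla\xi).
\]
We have $\rho\psi\ge c_0\psi^2$ and $|\rho|\le C|\psi|$. The first two terms on the right are thus at most $C\|\psi\|\|\psi\|_\#$. Since $\|\nabla\xi\|_V\le C\|\psi\|$, the third is at most
\[
\|\psi\|\|\uu_2\|_{L^6}\|\nabla\xi\|^{1/2}\|\nabla\xi\|_{L^6}^{1/2}\le C\|\psi\|^{3/2}\|\psi\|_\#^{1/2}.
\]
Young's inequality completes the proof. \fin

\medskip
Consider two solutions with the same viscosity $\nu\ge0$. By \eqref{lip} and \eqref{laws}, $\|\uu_1-\uu_2\|\le C\|\psi\|$. The $L^6$ bound follows from \eqref{ureg} if $\nu=0$, and from $\nu\|\nabla\uu_2\|\le C\|\fk(\ff_2)\|$ if $\nu>0$. Lemma~\ref{l:compare} with $\ee=\mathbf 0$ and Gronwall's lemma then prove both uniqueness claims of Theorem~\ref{t:rate}.

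\section{The rate of convergence as $\nu\to0$}\label{s:rate}

The operator $B=P-S_\nu$ is symmetric on $H^d$, with $0\le B\le I$ and $B=PBP$. Hence $[\ww]=(B\ww,\ww)^{1/2}$ is a seminorm, and
\begin{equation}\label{semi}
\|B\ww\|\le[\ww]=[P\ww]\le\|\ww\|,\qquad|(B\ww,\ww')|\le[\ww][\ww'].
\end{equation}

\begin{lemma}\label{l:layer}
The following bounds hold, with $C$ independent of $\nu>0$:
\begin{align}
[\ww]&\le C\bigl(\nu^{1/2}\|\nabla\ww\|+\nu^{1/4}\|\ww\|_\Gamma\bigr),&&\ww\in\HH\cap V^d,\label{L1}\\
[\ww]&\le C\nu^{1/4}\|\ww\|^{1/2}\|\ww\|_V^{1/2},&&\ww\in V^d,\label{L2}\\
[\zeta\bg]&\le C\nu^{1/4}(1+\|\zeta\|_V)^{1/2}\|\bg\|_V,&&\bg\in V^d,\ \zeta\in V,\ |\zeta|\le M.\label{L3}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Let $\ww\in\HH\cap V^d$ and $\vv=S_\nu\ww$, so that $B\ww=\ww-\vv=\eps A\vv$. Then
\begin{equation}\label{quad}
[\ww]^2=(\eps A\vv,\eps A\vv+\vv)=\eps^2\|A\vv\|^2+\eps\|\nabla\vv\|^2 .
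\end{equation}
The trace inequality and (F2) give $\|\nabla\vv\|_\Gamma^2\le C\|\nabla\vv\|\|A\vv\|\le C\eps^{-3/2}[\ww]^2$. Integrating by parts,
\[
[\ww]^2=-\eps(\Delta\vv,\ww)=\eps(\nabla\vv,\nabla\ww)-\eps\int_\Gamma\partial_{\nn}\vv\cdot\ww
\le[\ww]\bigl(\eps^{1/2}\|\nabla\ww\|+C\eps^{1/4}\|\ww\|_\Gamma\bigr),
\]
which is \eqref{L1}. Since also $[\ww]\le\|\ww\|$, the term $\nu^{1/2}\|\nabla\ww\|$ in \eqref{L1} may be replaced by its geometric mean with $\|\ww\|$. The trace inequality then gives \eqref{L2} on $\HH\cap V^d$. For general $\ww\in V^d$, apply this to $P\ww$.

To prove \eqref{L3}, let $\|\bg\|_V=1$. Truncating each component, write $\bg=\sum_{j\ge0}\bg_j$ in $H^d$, with $\bg_0=\tau_1\bg$ and $\bg_j=\tau_{2^j}\bg-\tau_{2^{j-1}}\bg$. Then $|\bg_j|\le C2^j$ and $|\nabla\bg_j|\le|\nabla\bg|$. For $j\ge1$ we also have $|\bg_j|\le4^{1-j}|\bg|^3$, because $\bg_j$ vanishes where $|\bg|\le2^{j-1}$. As $V\subset L^6(\Omega)$, it follows that
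\[
\|\zeta\bg_j\|\le C4^{-j},\qquad\|\zeta\bg_j\|_V\le C2^j(1+\|\zeta\|_V).
\]
By \eqref{L2}, $[\zeta\bg_j]\le C\nu^{1/4}2^{-j/2}(1+\|\zeta\|_V)^{1/2}$, and we sum over $j$. \fin

\subsection*{Proof of Theorem \ref{t:rate}}
Let $\psi=\ff_\nu-\ff$. By \eqref{laws} and \eqref{lip},
\begin{equation}\label{split}
\|\uu_\nu-\uu+B\uu\|=\eta^{-1}\|S_\nu(\fk(\ff_\nu)-\fk(\ff))\|\le C\|\psi\| .
\end{equation}
So Lemma~\ref{l:compare} applies with $\ff_1=\ff_\nu$, $\ff_2=\ff$ and $\ee=B\uu$. Using \eqref{semi}, \eqref{L2}, \eqref{L3} and \eqref{ureg}, we find
\begin{align*}
2|(B\uu,\ff_\nu\nabla\xi)|\le2[\uu][\ff_\nu\nabla\xi]&\le C\nu^{1/2}(1+\|\ff\|_V)^{1/2}(1+\|\ff_\nu\|_V)^{1/2}\|\psi\|\\
&\le\frac{c_0}2\|\psi\|^2+C\nu\bigl(1+\|\ff\|_V^2+\|\ff_\nu\|_V^2\bigr).
\end{align*}
By \eqref{apriori}, the time integral of the last bracket is bounded uniformly in $\nu$. Hence \eqref{compare} and Gronwall's lemma give \eqref{ratephi}. Finally, \eqref{split}, \eqref{semi} and \eqref{L1} yield
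\[
\|\uu_\nu-\uu\|^2\le C\bigl(\|\psi\|^2+\nu\|\nabla\uu\|^2+\sqrt\nu\,\|\uu\|_\Gamma^2\bigr),
\]
and \eqref{rateu} follows by integration in time. \fin

\subsection*{Proof of Proposition \ref{p:sharp}}
Let $\nu\le1$. The fields $\uu$ and $B\uu=\uu-S_\nu\uu$ have the same trace. By \eqref{quad} and \eqref{L2}, $\|B\uu\|_V\le C\nu^{-1/4}\|\uu\|_V$. The trace inequality therefore gives
\[
\int_0^T\|\uu\|_\Gamma^2\le C\nu^{-1/4}\int_0^T\|B\uu\|\|\uu\|_V\le C\nu^{-1/4}\|B\uu\|_{L^2(Q)} .
\]
If the left-hand side is positive, \eqref{split} and \eqref{ratephi} imply $\|\uu_\nu-\uu\|_{L^2(Q)}\ge c\nu^{1/4}-C\nu^{1/2}$. This proves the first assertion.

For the example, let $\Omega$ be the unit disc, $\eta=1$ and $F(s)=\frac14(s^2-1)^2$. Take a radial $J\in C_c^\infty(\R^2)$ equal to $5-|x|^2$ for $|x|\le2$. Then $a$ is radial and $a\ge\pi$, so $D(s)\ge3s^2+\pi-1$, and all the assumptions of \cite{DG} hold. Choose
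\[
\ff_0=x_1+(3|x|^2-2)x_2 .
\]
This function is odd and $\int_\Omega y\,\ff_0(y)\,dy=(\pi/4,0)$, whence $J*\ff_0=\frac\pi2x_1$ in $\Omega$. On $\Gamma$ we have $\ff_0=x_1+x_2$, and $\nabla a$ is normal. By Stokes' formula,
\begin{equation}\label{circ}
\int_\Omega\curl P\fk(\ff_0)=\int_\Gamma\fk(\ff_0)\cdot(-x_2,x_1)=-\frac\pi2\int_\Gamma(x_1+x_2)x_2=-\frac{\pi^2}2\ne0 .
\end{equation}
In particular, $P\fk(\ff_0)\notin H_0^1(\Omega)^2$.

Now take $\chi=\ff-\ff_0$ in \eqref{wCH}. Since $c_0\le D(\ff)\le C$ and $\|\ff\uu-\bb(\ff)\|\le C$, we obtain $\dert\|\ff-\ff_0\|^2+c_0\|\nabla\ff\|^2\le C$. Hence $\int_0^t\|\uu\|_V^2\le Ct$ by \eqref{ureg}. Suppose that $\uu(t)$ had zero trace for a.e.\ $t$. Then $\uu(t_n)$ would be bounded in $H_0^1(\Omega)^2$ along some sequence $t_n\to0$. But $\uu(t_n)\to P\fk(\ff_0)$ in $H^2_{\phantom0}\!\!:=H\times H$, by \eqref{lip} and $\ff\in C([0,T];H)$. This would force $P\fk(\ff_0)\in H_0^1(\Omega)^2$, contradicting \eqref{circ}. Therefore $\int_0^T\|\uu\|_\Gamma^2>0$. \fin

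\end{document}
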